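\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\O}{{\mathcal O}}
\newcommand{\Gg}{{\mathcal G}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\bG}{{\mathbf G}}
\newcommand{\Gm}{{\mathbb G}_{\rm m}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\rH}{{\rm H}}
\newcommand{\ad}{{\rm ad}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title[Reductive and parahoric group schemes]{Reductive and parahoric group schemes\\ on the $p$-adic affine line}
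\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\O$ be the ring of integers of a $p$-adic field $F$. We show that setting $u$ equal to a uniformizer gives a bijection from isomorphism classes of reductive group schemes over $\O[u,u^{-1}]$ to isomorphism classes of tamely ramified reductive groups over $F$. This answers a question of Pappas and Zhu, for all groups and all $p$. We prove the corresponding statement for parahoric group schemes over $\O[u]$. Hence the group schemes which underlie the Pappas--Zhu local models are the only ones of their kind. Both results follow from a classification of torsors over $\O[u,u^{-1}]$, which holds for every complete discrete valuation ring of characteristic zero with perfect residue field.
\end{abstract}

\maketitle

\centerline{\sc Contents}
\medskip
\noindent\phantom{\S 1.} \ Introduction\\
\S 1. \ Preliminaries\\
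\S 2. \ Torsors over local fields\\
\S 3. \ Reductive groups over $\O[u,u^{-1}]$\\
\S 4. \ Parahoric group schemes over $\O[u]$\\
\phantom{\S 1.} \ References

\section*{Introduction}

Let $G$ be a connected reductive group over a $p$-adic field $F$, with integers $\O$, uniformizer $\varpi$ and residue field $k$. We call $G$ \emph{tame} if it splits over a tamely ramified extension. For tame $G$, Pappas and Zhu \cite{PZ} spread out $G$ to a reductive group scheme $\underline G$ over $\O[u^{\pm1}]$, and each parahoric model of $G$ to a smooth affine group scheme $\Gg$ over $\O[u]$. The original groups are recovered at $u=\varpi$, and reduction modulo $\varpi$ gives their counterparts over $k((u))$. The local models of \cite{PZ} lie in the affine Grassmannian of $\Gg$, and the proof there of the conjecture of Kottwitz rests on this passage between the two characteristics.

The group $\underline G$ is built from explicit cocycles, with the help of Kneser's list of anisotropic $p$-adic groups. In \cite[Remark 2.2]{PZ}, Pappas and Zhu ask whether it is the only reductive group over $\O[u^{\pm1}]$ which specializes to $G$. They announce a positive answer within the class of groups that contain a maximal torus and split over a Galois cover of degree prime to $p$. Our first result removes both conditions. In all the statements, $\O$ can be any complete discrete valuation ring whose fraction field $F$ has characteristic $0$ and whose residue field $k$ is perfect.

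\begin{thm}\label{thm01}
Specialization along $u\mapsto\varpi$ is a bijection from the isomorphism classes of reductive group schemes over $\O[u^{\pm1}]$ to the isomorphism classes of tame reductive groups over $F$. The same holds for the base change to $k((u))$. Every reductive group scheme over $\O[u^{\pm1}]$ contains a maximal torus.
\end{thm}

By a \emph{Bruhat--Tits group scheme} over $\O[u]$ we mean a smooth affine group scheme with connected fibers which is reductive over $\O[u^{\pm1}]$ and whose base change to $F[[u]]$ is parahoric. The group schemes of \cite[Theorem 3.1]{PZ} are examples. The next result shows that, for a $p$-adic field, there are no others.

\begin{thm}\label{thm02}
The specialization along $u\mapsto\varpi$ of a Bruhat--Tits group scheme over $\O[u]$ is parahoric. This gives a bijection from the isomorphism classes of Bruhat--Tits group schemes over $\O[u]$ to the isomorphism classes of parahoric group schemes over $\O$ with tame generic fiber. The same holds for the base change to $k[[u]]$.
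\end{thm}

Both theorems come from a statement about torsors. We say that a group scheme $H$ is \emph{of reductive type} if it is smooth and affine, $H^\circ$ is reductive, and $H/H^\circ$ is finite \'etale. An $H$-torsor $E$ over a complete discretely valued field is \emph{tame} if the finite \'etale scheme $E/H^\circ$ is tamely ramified. For connected $H$ this is no condition.

\begin{thm}\label{thm03}
Let $H$ be of reductive type over $\O$. Every $H$-torsor over $\O[u^{\pm1}]$ is the twist of a torsor $E$ over $\O$ by the Kummer cover $v^n=u$, for some $n\ge1$ and some homomorphism $\mu_n\to\Aut(E)$. Base change gives bijections
\[
\rH^1(F,H)_{\rm tame}\ \xleftarrow{\ \sim\ }\ \rH^1(\O[u^{\pm1}],H)\ \xrightarrow{\ \sim\ }\ \rH^1(k((u)),H)_{\rm tame}.
\]
\end{thm}

There is also a local version, Theorem \ref{local}, which applies to $\O[[u]][1/u]$ and to other two-dimensional regular local rings with a parameter inverted.

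With a field in place of $\O$, torsors on the affine line were described by Raghunathan and Ramanathan \cite{RR}. Those on the punctured affine line were described, in good characteristic, by Chernousov, Gille and Pianzola \cite{ChGP}. The torsors in Theorem \ref{thm03} are a version of the loop torsors of Gille and Pianzola \cite{GP}. Isotropic quadratic spaces over Laurent extensions of Dedekind domains in which $2$ is invertible were treated by Parimala \cite{Pa}. The new point here is that in mixed characteristic \emph{every} torsor is a loop torsor, without any assumption on tori, on isotropy or on $p$. These results are narrower in scope than those of \cite{PZ}. They complete its classification of group schemes, but they do not address wild groups or the local factors of Shimura varieties.

Let us explain the proof. We allow $p$ to divide $n$, and we regard $\mu_n$ as a group scheme. It is then not \'etale, but it is still linearly reductive, and $\O[v]$ is still regular. The divisors $u=0$ and $u=\infty$ have generic points of characteristic $0$. So, for suitable $n$, a torsor over $\O[u^{\pm1}]$ extends equivariantly over the generic points of $v=0$ and $v=\infty$, and then by purity over all of $\bP^1_\O$. The special fiber of this extension may have many deformations. We change the extension along $v=\infty$ so that the special fiber becomes constant, hence rigid. This shows that the torsor is a loop torsor. A second use of purity, on the surface $(s_1s_2)^n=\varpi$, shows that two loop torsors which agree over $F$ differ by a cocharacter. They therefore agree over $\O[u^{\pm1}]$.

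Several of these devices are borrowed. Modifying a torsor on $\bP^1$ to make its special fiber trivial is a method of Fedorov and Panin \cite{FP}. The use of purity on the surface $s_1s_2=\varpi$ is taken from Alper, Halpern-Leistner and Heinloth \cite{AHH}. Equivariant bundles on $\bP^1$ over a field are studied in \cite{MT}, and extensions of torsors over root stacks in \cite{BIS}. The description of parahoric group schemes as fixed points goes back to \cite{BS}; see also \cite{PR}.

In \S 1 we collect the facts on equivariant torsors that we need. In \S 2 we describe tame torsors over a local field. That section is a reformulation of Bruhat--Tits theory (cf.\ \cite{BT3}) for which we claim no novelty. Theorems \ref{thm03} and \ref{thm01} are proved in \S 3, and Theorem \ref{thm02} in \S 4.

\smallskip
\noindent{\bf Notations:} Reductive group schemes have connected fibers, and $H^\circ$ is the neutral component of a smooth group scheme $H$. All diagonalizable group schemes $D$ are of finite type. If $D$ acts on $X$, an \emph{equivariant torsor} over $X$ is an $H$-torsor with an action of $D$ which lifts the action on $X$ and commutes with $H$. We let $\mu_n$ act on $A[v]/(v^n-b)$ by $v\mapsto\zeta v$. References to \cite{PZ} follow the arXiv version in which the introduction is unnumbered.

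\section{Preliminaries}

In this section $R$ is a Noetherian ring, $H$ is of reductive type over $R$, and $D$ is diagonalizable with character group $M$.

\subsection{Extending and lifting torsors}

\begin{lemma}\label{purity}
Let $X$ be a regular Noetherian $R$-scheme of dimension $2$ with an action of $D$. Let $j:U\hookrightarrow X$ be a $D$-stable open subscheme whose complement has codimension $2$. Then every equivariant torsor $E$ over $U$ extends to $X$.
\end{lemma}

\begin{proof}
By purity of the branch locus, $E/H^\circ$ extends to a finite \'etale cover $P$ of $X$. Torsors under a reductive group scheme extend over the points of codimension $2$ of a regular two-dimensional scheme \cite[Th\'eor\`eme 6.13]{CTS}. So the $H^\circ$-torsor $E\to P_U$ extends to $\bar E\to P$. Since $\bar E$ is flat and affine over $X$, it is the relative spectrum of $j_*\O_E$. The functor $j_*$ commutes with flat base change. Hence the actions of $H$ and $D$, and the isomorphism $E\times H\simeq E\times_UE$, all extend to $\bar E$.
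\end{proof}

An action of $D$ on $\Spec(A)$ is the same as a grading $A=\bigoplus_{m\in M}A_m$.

\begin{lemma}\label{hensel}
Let $I$ be a homogeneous ideal of an $M$-graded $R$-algebra $A$. Suppose that
\begin{equation}\label{complete}
A_m=\varprojlim\nolimits_j\,(A/I^j)_m\quad\text{for all } m\in M.
\end{equation}
Given two equivariant torsors over $A$, every isomorphism between their reductions modulo $I$ lifts to $A$.
\end{lemma}

\begin{proof}
The scheme of isomorphisms between the underlying torsors is the spectrum of a smooth $M$-graded $A$-algebra $B$. Equivariant isomorphisms correspond to graded $A$-algebra homomorphisms. By smoothness, a graded homomorphism $B\to A/I^j$ has a lift $\phi:B\to A/I^{j+1}$, which need not be graded. For $b\in B_m$, let $\phi_0(b)$ be the component of $\phi(b)$ in degree $m$. The other components lie in the square-zero ideal $I^j/I^{j+1}$. Therefore $\phi_0$ is multiplicative, and it is a graded lift. We conclude by induction and (\ref{complete}).
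\end{proof}

We will also use formal gluing \cite{BL}. If $A$ is Noetherian with $f$-adic completion $\hat A$, then a torsor over $A$ is the same as a pair of torsors over $A[1/f]$ and $\hat A$ together with an isomorphism over $\hat A[1/f]$. This is compatible with finite flat base change. So it applies to $\mu_n$-equivariant torsors when $f$ is homogeneous.

\subsection{Constant torsors}
A \emph{$D$-datum} over $R$ is a pair $\delta=(E,\theta)$, where $E$ is an $H$-torsor over $R$ and $\theta:D\to\Aut(E)$ is a homomorphism. If $D$ acts on an $R$-scheme $X$, then $E\times X$ with the diagonal action is an equivariant torsor $\delta_X$. An equivariant torsor which is isomorphic to some $\delta_X$ will be called \emph{constant}.

\begin{lemma}\label{constant}
Suppose that $R$ is complete local with residue field $\kappa$.

a) Reduction to $\kappa$ is a bijection on isomorphism classes of $D$-data.

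b) If $(A,I)$ satisfies (\ref{complete}) and $A/I=\kappa$, then every equivariant torsor over $A$ is constant.
\end{lemma}

\begin{proof}
A torsor over $\kappa$ lifts to a torsor $E$ over $R$ \cite[XXIV, 8.1]{SGA3}. The group scheme $\Aut(E)$ is smooth and affine, so the homomorphisms from $D$ to it form a smooth $R$-scheme \cite[XI, 4.2]{SGA3}. This gives surjectivity in (a). Injectivity is Lemma \ref{hensel} for $A=R$. For (b), lift the fiber over $A/I$ to a $D$-datum over $R$ and apply Lemma \ref{hensel}.
\end{proof}

\subsection{Loop torsors}\label{loops}
A $\mu_n$-datum $\delta$ will be called a \emph{loop datum of level $n$}. It can be given level $mn$ by using the $m$-th power map $\mu_{mn}\to\mu_n$. For an $R$-algebra $C$ and a non-zero-divisor $b\in C$, set $C_n=C[v]/(v^n-b)$. Then $C_n[1/b]$ is a $\mu_n$-torsor over $C[1/b]$ for the flat topology. So the constant torsor over $C_n[1/b]$ descends to a torsor $\delta[b]$ over $C[1/b]$. This commutes with base change and is not affected by raising the level.

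To compare loop data, consider
\[
D_n=\{(a_1,a_2)\in\Gm^2\mid (a_1a_2)^n=1\},\qquad
Y=\Spec\big(C[s_1,s_2]/((s_1s_2)^n-b)\big),
\]
where $D_n$ acts by $s_i\mapsto a_is_i$. Define $\iota_1,\iota_2:\mu_n\to D_n$ and $\iota:\Gm\to D_n$ by
\[
\iota_1(\zeta)=(\zeta,1),\qquad \iota_2(\zeta)=(1,\zeta),\qquad \iota(c)=(c^{-1},c).
\]
The open subscheme $Y_1=\{s_2\ne0\}$ is the product of $\iota(\Gm)$ with the slice $\{s_2=1\}\simeq\Spec(C_n)$, on which $\iota_1(\mu_n)$ acts. Hence $D_n$-equivariant torsors over $Y_1$ are the same as $\mu_n$-equivariant torsors over $C_n$. The same is true for $Y_2=\{s_1\neq0\}$, with the slice $\{s_1=1\}$ and $\iota_2$. Finally, $Y_1\cap Y_2$ is a $D_n$-torsor over $C[1/b]$. We obtain:

\smallskip
\noindent$(*)$ \emph{A $D_n$-equivariant torsor over $Y_1\cup Y_2$ is the same as a torsor over $C[1/b]$ together with two $\mu_n$-equivariant extensions to $C_n$ of its pull-back to $C_n[1/b]$.}
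\smallskip

A $D_n$-datum $\rho$ over $R$ restricts along $\iota_1$, $\iota_2$ to two loop data $\rho_1$, $\rho_2$. We call two loop data \emph{linked} if they arise in this way up to isomorphism. Under $(*)$, the two extensions attached to $\rho_Y$ are the constant ones given by $\rho_1$ and $\rho_2$. In particular, $\rho$ provides an isomorphism
\begin{equation}\label{link}
\rho_1[b]\simeq\rho_2[b],
\end{equation}
which is compatible with base change in $(C,b)$. The points $(v,1)$ and $(1,v)$ of the two slices differ by $\iota(v)$. So, over $C_n[1/b]$, the isomorphism (\ref{link}) is the action of $\iota(v)$ through $\rho$.

\section{Torsors over local fields}\label{localfields}

Let $V$ be a complete discrete valuation ring with perfect residue field, uniformizer $t$ and fraction field $K$. Let $H$ be of reductive type over $V$. Set $V_n=V[\tau]/(\tau^n-t)$ and $K_n=V_n[1/t]$. An \emph{$n$-model} of a torsor $E$ over $K$ is a $\mu_n$-equivariant extension of $E_{K_n}$ to $V_n$. By pull-back, an $n$-model gives an $mn$-model for each $m$. By Lemma \ref{constant}(b), every $n$-model is constant.

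\subsection{Existence of models}\label{tametorus}
We recall two facts. First, torsors under connected reductive groups over an algebraic extension of the maximal unramified extension $K^{\rm ur}$ are trivial (Lang, Steinberg; see \cite[8.6]{BoS}). Hence a tame torsor has a point over a tamely ramified extension, and every reductive group is quasi-split over $K^{\rm ur}$.

Second, a tame reductive group $G$ over $K$ has a tame maximal torus. Indeed, by \cite[5.1.12]{BT2} there is a $K$-torus in $G$ which becomes a maximal split torus over $K^{\rm ur}$. Its centralizer is a maximal torus which lies in a Borel subgroup over $K^{\rm ur}$. So it is split by every extension of $K^{\rm ur}$ that splits $G$.

\begin{prop}\label{models}
An $H$-torsor $E$ over $K$ is tame if and only if it has an $n$-model for some $n$, that is, if and only if $E\simeq\delta[t]$ for a loop datum $\delta$ over $V$.
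\end{prop}

\begin{proof}
Let $n'$ be the largest divisor of $n$ which is invertible in $V$. An action of $\mu_n$ on a finite \'etale $V$-scheme factors through $\mu_{n'}$. Therefore $\delta[t]/H^\circ$ splits over $K^{\rm ur}(t^{1/n'})$, and $\delta[t]$ is tame.

Conversely, suppose that $E$ is tame. Then $\Aut(E)^\circ$ is a tame reductive group, and we choose a tame maximal torus $T$ in it. Choose also a maximal torus $T_0$ of $H^\circ$ over $V$, with normalizer $N$ in $H$. The quotient $N/T_0$ is finite \'etale.

Take a Galois extension $K'=K^\circ(t')$ of $K$, where $K^\circ/K$ is finite unramified, $t'^e=t$, and $e$ is invertible in $V$. Write $V^\circ\subset V'$ for the valuation rings of $K^\circ\subset K'$, and put $\Gamma={\rm Gal}(K'/K)$. We can assume that $T_0$ is split and $N/T_0$ is constant over $V^\circ$, that $T$ is split over $K'$, and that $E(K')\ne\emptyset$.

Split maximal tori are conjugate. So there is $\epsilon\in E(K')$ such that the induced isomorphism $H_{K'}\simeq\Aut(E)_{K'}$ takes $T_0$ to $T$. For $\gamma\in\Gamma$ we then have $\gamma(\epsilon)=\epsilon c_\gamma$ with $c_\gamma\in N(K')$. Since $N(K')=T_0(K')N(V')$, we can write
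\[
c_\gamma=\nu_\gamma(t')\,w_\gamma,\qquad \nu_\gamma\in X_*(T_0),\quad w_\gamma\in N(V').
\]
The action of $\Gamma$ on $N(K')/N(V')=X_*(T_0)$, twisted by $c$, is given by
\[
\gamma*x=\nu_\gamma+w_\gamma\gamma(x).
\]
It extends to an affine action on $X_*(T_0)_\Q$, which has a fixed point $x$. Choose $m\ge1$ such that $\lambda=mx$ is integral, and set $n=em$.

Consider $V'_n=V^\circ[\tau,z]/(\tau^n-t,\ z^e-1)$. Setting $t'=z\tau^m$ identifies $V'_n[1/t]$ with $K'\otimes_KK_n$. The ring $V'_n$ is stable under $\Gamma\times\mu_n$, and it is an \'etale $\Gamma$-torsor over $V_n$. The point $\epsilon'=\epsilon\lambda(\tau)$ of $E(V_n'[1/t])$ satisfies
\[
\gamma(\epsilon')=\epsilon'\cdot(-\lambda+m\nu_\gamma+w_\gamma\gamma(\lambda))(\tau)\cdot\nu_\gamma(z)w_\gamma=\epsilon'\cdot\nu_\gamma(z)w_\gamma
\]
for $\gamma\in\Gamma$. It also satisfies $\zeta(\epsilon')=\epsilon'\lambda(\zeta)$ for the universal point $\zeta$ of $\mu_n$. Hence the trivial torsor over $V'_n$ with base point $\epsilon'$ is stable under $\Gamma\times\mu_n$. Its quotient by $\Gamma$ is an $n$-model of $E$.
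\end{proof}

\subsection{Comparison of models}

\begin{prop}\label{compare}
A torsor over $K$ together with two $n$-models is obtained, as in \S\ref{loops}, from a $D_n$-datum over $V$. In particular, two loop data $\delta$, $\delta'$ of level $n$ satisfy $\delta[t]\simeq\delta'[t]$ if and only if they are linked.
\end{prop}

\begin{proof}
Take $(C,b)=(V,t)$ in \S\ref{loops}. The ring of $Y$ is $A=V_n[s_1,s_2]/(s_1s_2-\tau)$, which is regular of dimension $2$. The complement of $Y_1\cup Y_2$ is the closed point defined by $I=(s_1,s_2)$. By $(*)$ and Lemma \ref{purity}, our data come from a $D_n$-equivariant torsor over $Y$.

The ring $A$ is graded by $\Z^2/\Z(n,n)$. Each graded piece is a free $V$-module generated by a monomial, and $I$ induces the $t$-adic topology on it. So (\ref{complete}) holds, and the torsor is constant by Lemma \ref{constant}(b). The last assertion follows from this and (\ref{link}).
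\end{proof}

\section{Reductive groups over $\O[u,u^{-1}]$}

\subsection{Extension across a horizontal divisor}
We consider triples $(A,u,w)$ of one of the following two kinds:
\begin{itemize}
\item[(i)] $A=\O[u]$ and $w=\varpi$;
\item[(ii)] $A$ is a complete regular local ring of dimension $2$ with perfect residue field, $(u,w)$ is its maximal ideal, and $A/u$ has characteristic $0$.
\end{itemize}
In both cases $A_n=A[v]/(v^n-u)$ is regular of dimension $2$ for every $n$. The $u$-adic completion $V$ of $A[1/w]$ is a discrete valuation ring with uniformizer $u$ and residue characteristic $0$. Let $H$ be of reductive type over $A$.

\begin{prop}\label{extend}
Let $E$ be an $H$-torsor over $A[1/u]$. For all sufficiently divisible $n$, the pull-back of $E$ to $A_n[1/u]$ extends to a $\mu_n$-equivariant torsor over $A_n$. The extension can be chosen to induce any given $n$-model over $V_n$.
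\end{prop}

\begin{proof}
Every torsor over $V[1/u]$ is tame, so an $n$-model exists by Proposition \ref{models}. The ring $V_n$ is the $v$-adic completion of $A_n[1/w]$. Formal gluing of the model with $E$ therefore gives an equivariant torsor over $A_n[1/w]$. The torsor is now defined away from the closed point $v=w=0$, and Lemma \ref{purity} applies.
\end{proof}

\begin{thm}\label{local}
In case (ii), every $H$-torsor over $A[1/u]$ is isomorphic to $\delta[u]$ for a loop datum $\delta$ over $A$. If $K$ is the fraction field of $A/w$, then base change gives a bijection
\[
\rH^1(A[1/u],H)\xrightarrow{\ \sim\ }\rH^1(K,H)_{\rm tame}.
\]
\end{thm}

\begin{proof}
The first assertion follows from Proposition \ref{extend} and Lemma \ref{constant}(b). By Lemma \ref{constant}(a), loop data over $A$ and over $A/w$ correspond to each other, and so do $D_n$-data. Proposition \ref{models} now shows that the image consists of the tame classes. If $\delta[u]$ and $\delta'[u]$ agree over $K$, then $\delta$ and $\delta'$, taken at a common level, are linked over $A/w$ by Proposition \ref{compare}. They are then linked over $A$, and $\delta[u]\simeq\delta'[u]$ by (\ref{link}).
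\end{proof}

\subsection{The projective line}
From now on $H$ is defined over $\O$. The $\Z/n$-graded ring $\O[v]$ does not satisfy (\ref{complete}) for $I=(v,\varpi)$. The following result takes the place of Lemma \ref{constant}(b).

\begin{prop}\label{line}
Let $\mu_n$ act on $\bP^1_\O$ by $v\mapsto\zeta v$. The restriction to $\A^1_\O=\Spec(\O[v])$ of any equivariant torsor $\E$ over $\bP^1_\O$ is constant.
\end{prop}

\begin{proof}
a) \emph{The special fiber.} Write $v=x/y$, and let $D=\mu_n\times\Gm$ act on $\A^2$ by $(\zeta,c)(x,y)=(\zeta cx,cy)$. Then $\mu_n$-equivariant torsors over $\bP^1$ are the same as $D$-equivariant torsors over $\A^2-\{0\}$. The torsor which corresponds to $\E_k$ extends to $\A^2_k$ by Lemma \ref{purity}. It is constant by Lemma \ref{constant}(b), applied to $k[x,y]$ and $I=(x,y)$.

Lift the resulting $D$-datum to $\O$. The lift defines a $\mu_n$-equivariant torsor $\E'$ over $\bP^1_\O$, together with an isomorphism
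\[
\alpha:\E_k\xrightarrow{\sim}\E'_k .
\]
Let $\delta=(E,\theta)$ be the restriction of the lifted datum to $\mu_n$, and let $\E''=\delta_{\bP^1}$. The $\mu_n$-stable slice $y=1$ gives an equivariant isomorphism
\[
\beta:\E'|_{\A^1_\O}\xrightarrow{\sim}\E''|_{\A^1_\O}.
\]

b) \emph{The modification.} Apply Lemma \ref{hensel} to the ring $\O[[v^{-1}]]$ and the ideal $(\varpi)$. We find an equivariant isomorphism $\hat\alpha:\E\simeq\E'$ over $\O[[v^{-1}]]$ which agrees with $\alpha$ over $k[[v^{-1}]]$. Glue $\E|_{\A^1_\O}$ to $\E''|_{\O[[v^{-1}]]}$ by means of the isomorphism $\beta\hat\alpha$ over $\O[[v^{-1}]][v]$. We obtain an equivariant torsor $\E^\sharp$ over $\bP^1_\O$ which agrees with $\E$ over $\A^1_\O$. The map $\beta\alpha$ over $\A^1_k$ and the identity over $k[[v^{-1}]]$ glue to an isomorphism $\E^\sharp_k\simeq\E''_k$.

c) \emph{Rigidity.} Forget the action of $\mu_n$ for a moment. The obstruction to lifting the last isomorphism from $\O/\varpi^j$ to $\O/\varpi^{j+1}$ lies in
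\[
\rH^1(\bP^1_k,\O_{\bP^1_k})\otimes_k\Lie(\Aut(E)_k)=0.
\]
The resulting formal isomorphism is algebraic by \cite[5.4.1]{EGA3}. Hence the torsor underlying $\E^\sharp$ is $E\times\bP^1$. Its equivariant structure is then given by a morphism $\mu_n\times\bP^1\to\Aut(E)$ which satisfies the cocycle condition. Since $\Aut(E)$ is affine, this morphism factors through $\mu_n$, and it is a homomorphism there. So $\E^\sharp$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm03}]
Let $E$ be a torsor over $\O[u^{\pm1}]$. Apply Proposition \ref{extend} to $\O[u]$ and to $\O[u^{-1}]$, with the same $n$. This extends the pull-back of $E$ under $u=v^n$ to an equivariant torsor over $\bP^1_\O$. By Proposition \ref{line}, we have $E\simeq\delta[u]$ for a loop datum $\delta$ over $\O$.

Now let $(V,t)$ be either $(\O,\varpi)$ or $(k[[u]],u)$. The base change of $\delta[u]$ along $u\mapsto t$ is $\delta[t]$. By Lemma \ref{constant}(a), base change from $\O$ to $V$ is a bijection on isomorphism classes of loop data, and also of $D_n$-data. So the image of $\rH^1(\O[u^{\pm1}],H)$ is the set of tame classes, by Proposition \ref{models}. If $\delta[t]\simeq\delta'[t]$, then $\delta$ and $\delta'$, taken at a common level, are linked over $\O$ by Proposition \ref{compare}. Then (\ref{link}) gives $\delta[u]\simeq\delta'[u]$.
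\end{proof}

\begin{Remark}
The assumption that $F$ has characteristic $0$ was used only in Proposition \ref{extend}, and it cannot be dropped. For $\O={\mathbb F}_p[[\varpi]]$, the $\Z/p$-torsor $z^p-z=u-\varpi$ is not trivial, but its specialization at $u=\varpi$ is.
\end{Remark}

\subsection{Reductive groups}
The automorphism group of a reductive group can have infinitely many components, so we need a small extension of Theorem \ref{thm03}. Let $K$ be $F$ or $k((u))$.

\begin{lemma}\label{infinite}
Let $H$ be a smooth $\O$-group scheme such that $H^\circ$ is reductive and $H/H^\circ$ is a constant group $\Xi$, possibly infinite. Then $\rH^1(\O[u^{\pm1}],H)$ maps bijectively to the set of classes in $\rH^1(K,H)$ whose associated $\Xi$-torsor is tamely ramified.
\end{lemma}

\begin{proof}
Over a connected normal Noetherian scheme, the connected components of a $\Xi$-torsor are finite \'etale \cite[X, 5.14]{SGA3}. So every $H$-torsor is induced from the inverse image $H'\subset H$ of a finite subgroup of $\Xi$. The group $H'$ is of reductive type, and Theorem \ref{thm03} gives the description of the image.

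By Theorem \ref{thm03} for finite groups, every connected finite \'etale cover of $\O[u^{\pm1}]$ is dominated by some $\O'[u^{\pm1/e}]$, with $\O'/\O$ finite unramified and $e$ invertible in $\O$. These covers stay connected over $K$. So the absolute Galois group of $K$ surjects onto the fundamental group of $\O[u^{\pm1}]$.

Suppose now that $E_1$ and $E_2$ become isomorphic over $K$. By the surjectivity just shown, the induced isomorphism of $\Xi$-torsors extends to $\O[u^{\pm1}]$. Choose a connected component of this common $\Xi$-torsor. Its inverse images in $E_1$ and $E_2$ are torsors under the same group $H'$, and they are isomorphic over $K$. They are isomorphic by Theorem \ref{thm03}, and therefore $E_1\simeq E_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm01}]
A reductive group scheme over a connected base is a form of a unique split reductive group $H_0$. A pinning of $H_0$, with torus $T_0$, gives $\Aut(H_0)=H_{0,\ad}\rtimes\Xi$, where $\Xi$ is the group of automorphisms of the based root datum. By \S\ref{tametorus}, a form of $H_0$ over $K$ is tame exactly when its $\Xi$-torsor is tamely ramified. The two bijections are therefore Lemma \ref{infinite} for $H=\Aut(H_0)$.

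Next, apply the lemma to the stabilizer of $T_0$ in $\Aut(H_0)$. This group is an extension of a constant group by a torus, and its torsors are the forms of the pair $(H_0,T_0)$. We see that each pair $(G,T)$ over $F$, with $T$ a tame maximal torus, extends to a pair $(\Gg',{\mathcal T}')$ over $\O[u^{\pm1}]$. If $\Gg$ is any reductive group over $\O[u^{\pm1}]$, then its specialization $G$ has a tame maximal torus $T$. We have $\Gg\simeq\Gg'$ by the first part, so $\Gg$ has a maximal torus.
\end{proof}

\begin{cor}
Let $\Gg$ be a reductive group scheme over $\O[u^{\pm1}]$, with specialization $G$ at $u=\varpi$. Then the map $\rH^1(\O[u^{\pm1}],\Gg)\to\rH^1(F,G)$ is injective.
\end{cor}

\begin{proof}
A torsor under $H_0\rtimes\Aut(H_0)$ is the same as a form of $H_0$ together with a torsor under that form. Suppose that a $\Gg$-torsor $E$ is trivial over $F$. By Lemma \ref{infinite}, the pairs $(\Gg,E)$ and $(\Gg,\Gg)$ are isomorphic, so $E$ has a section. This holds for every $\Gg$, and injectivity follows by twisting.
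\end{proof}

\section{Parahoric group schemes over $\O[u]$}

\subsection{Fixed points}
Let $V$, $t$, $K$ be as in \S\ref{localfields}, and let $G$ be a tame form of $H_0$ over $K$. An \emph{$n$-model} of $G$ is a reductive model $\bG$ of $G_{K_n}$ over $V_n$ to which the action of $\mu_n$ extends. Suppose that the torsor of $G$ is reduced to $H=H_{0,\ad}\rtimes\Xi_0$, with $\Xi_0\subset\Xi$ finite. Taking closures shows that the $n$-models of $G$ are the same as the $n$-models of this $H$-torsor. So the results of \S\ref{localfields} apply to them. Set
\[
\PP^+(\bG)=(\Res_{V_n/V}\bG)^{\mu_n}.
\]
This is a smooth affine model of $G$ with Lie algebra $(\Lie\bG)^{\mu_n}$ \cite[A.5.2, A.8.10]{CGP}. We denote its neutral component by $\PP(\bG)$.

\begin{lemma}\label{parahoric}
As $n$ and $\bG$ vary, the $\PP(\bG)$ are exactly the parahoric models of $G$.
\end{lemma}

\begin{proof}
Keep the notation $K'$, $\Gamma$, $T$, $x$ from the proof of Proposition \ref{models}, and let $L$ be a compositum of $K'$ and $K_n$. By tame descent \cite{Pr}, the buildings of $G_\ad$ satisfy
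\[
\B(K)=\B(K')^\Gamma\subset\B(K')\subset\B(L).
\]
An $n$-model $\bG$ determines a hyperspecial point $y(\bG)\in\B(L)$. Raising the level changes neither this point nor $\PP^+(\bG)$.

Suppose that $y(\bG)$ lies in $\B(K)$. The points of $\PP^+(\bG)$ over the strict henselization of $V$ are the elements of $G(K^{\rm ur})$ which are integral for $\bG$. They form the stabilizer of a point over $y(\bG)$ in the enlarged building. A smooth affine model is determined by these points \cite[1.7]{BT2}. Hence $\PP(\bG)$ is the parahoric model attached to $y(\bG)$. It remains to show that $y(\bG)$ always lies in $\B(K)$, and that every facet of $\B(K)$ contains such a point.

Let $\bG_1$ be the model constructed in Proposition \ref{models}. Its point $y_1$ is the point $x$ in the apartment of $T$ over $K'$. It is fixed by $\Gamma$, so $y_1\in\B(K)$.

Let $\bG$ be another model, which we can take to have the same level. By Proposition \ref{compare} and the description of (\ref{link}), $\bG$ is the conjugate of $\bG_1$ by $\chi(\tau)$, for a cocharacter $\chi$ of $\PP(\bG_{1,\ad})$ over $V$. The maximal split tori of this parahoric group scheme are conjugate, and their generic fibers are the maximal $K$-split tori whose apartments contain $y_1$. One of them contains the image of $\chi$. So $y(\bG)=\chi(\tau)y_1$ is a translate of $y_1$ inside an apartment of $\B(K)$.

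Conversely, each facet of $\B(K)$ lies in an apartment which contains $y_1$. Let $S\subset G_\ad$ be its torus. The affine roots take rational values at $y_1$. So, for $n$ sufficiently divisible, the facet contains $\chi(\tau)y_1$ for some $\chi\in X_*(S)$. The element $\chi(\tau)^{-1}\chi(\zeta\tau)=\chi(\zeta)$ is integral for $\bG_{1,\ad}$. Therefore the conjugate of $\bG_1$ by $\chi(\tau)$ is an $n$-model, and its point lies in the given facet.
\end{proof}

\subsection{The group schemes $\Gg_\delta$}
In this section a loop datum $\delta$ is a reductive group scheme $G_0$ over $\O$ with an action of $\mu_n$. With $u=v^n$, set
\[
\Gg^+_\delta=\big(\Res_{\O[v]/\O[u]}(G_0\otimes_\O\O[v])\big)^{\mu_n}.
\]
This is a smooth affine group scheme over $\O[u]$, and its formation commutes with base change. Over $\O[u^{\pm1}]$ it is the reductive group $\delta[u]$. Let $\Gg_\delta$ be its neutral component.

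\begin{prop}\label{allBT}
Each $\Gg_\delta$ is a Bruhat--Tits group scheme. Every Bruhat--Tits group scheme over $\O[u]$ is isomorphic to some $\Gg_\delta$.
\end{prop}

\begin{proof}
For the first assertion, by Lemma \ref{parahoric} we only have to see that $\Gg_\delta$ is affine. The fiber of $\Gg_\delta^+$ over $u=0$ is the semi-direct product of $G_0^{\mu_n}$ with an iterated extension of vector groups. The fibers of $G_0^{\mu_n}$ have reductive neutral components \cite[A.8.12]{CGP}. Hence the neutral component of $G_0^{\mu_n}$ is both open and closed \cite[Proposition 3.1.3]{Co}. So the complement of $\Gg_\delta$ in $\Gg^+_\delta$ is a union of connected components of the divisor $u=0$. It is a Cartier divisor, and therefore $\Gg_\delta$ is affine.

For the second assertion we use the following observation from \cite[\S 3]{PZ}. A flat $\O[u]$-algebra $B$ satisfies $B=B[1/u]\cap(B\otimes_{\O[u]}F[[u]])$. Consequently:

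\smallskip
\noindent$(**)$ \emph{An isomorphism over $\O[u^{\pm1}]$ between flat affine $\O[u]$-schemes extends to an isomorphism over $\O[u]$ if it extends to an isomorphism over $F[[u]]$.}
\smallskip

Let $\Gg$ be a Bruhat--Tits group scheme. Reduce the torsor of $\Gg[1/u]$ to a group $H_{0,\ad}\rtimes\Xi_0$ with $\Xi_0$ finite. By Lemma \ref{parahoric}, the base change of $\Gg$ to $F[[u]]$ is $\PP(\bG)$ for some $n$-model $\bG$. After raising $n$, Proposition \ref{extend} extends the torsor equivariantly to $\bP^1_\O$, with the model $\bG$ at $v=0$. By Proposition \ref{line}, the extension is constant over $\O[v]$, given by a loop datum $\delta$. We obtain an isomorphism $\Gg[1/u]\simeq\Gg_\delta[1/u]$ which matches the two parahoric models over $F[[u]]$. It extends to $\O[u]$ by $(**)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm02}}
Let $(V,t)$ be $(\O,\varpi)$ or $(k[[u]],u)$. The base change of $\Gg_\delta$ along $u\mapsto t$ is $\PP(G_0\otimes_\O V_n)$. Its generic fiber is tame by Proposition \ref{models}, and it is parahoric by Lemma \ref{parahoric}. By Lemmas \ref{parahoric} and \ref{constant}, every parahoric model of a tame group arises in this way. In view of Proposition \ref{allBT}, the map in the theorem is well defined and surjective.

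For injectivity, suppose that $\Gg_\delta$ and $\Gg_{\delta'}$ become isomorphic over $V$. We may assume that $\delta$ and $\delta'$ have the same level $n$. We then have a reductive group over $K$ with two $n$-models which give the same parahoric. By Proposition \ref{compare} and Lemma \ref{constant}(a), they come from a $D_n$-datum $\rho$ over $\O$, with $\rho_1\simeq\delta$ and $\rho_2\simeq\delta'$. Thus $\rho$ is a reductive group $G_0$ over $\O$ with an action of $D_n$. Decompose its Lie algebra into weight spaces,
\[
\Lie G_0=\bigoplus_{m\in\Z^2/\Z(n,n)}\mathfrak g_m ,
\]
indexed so that $\mathfrak g_m\otimes s_1^is_2^j$ is invariant when $m$ is the class of $(i,j)$. Each $\mathfrak g_m$ is a free $\O$-module.

Let $C$ be any $\O$-algebra which is a discrete valuation ring, with uniformizer $b$. By (\ref{link}), the base changes of $\Gg_{\rho_1}$ and $\Gg_{\rho_2}$ along $u\mapsto b$ are two models of one group over $C[1/b]$. Their Lie algebras are the $D_n$-invariant sections of $\Lie G_0$ over $Y_1$ and over $Y_2$. Choosing a representative $(i,j)$ of each $m$, we find that these are
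\[
\bigoplus_m\mathfrak g_m\otimes_\O b^{-\lfloor i/n\rfloor}C\,s_1^is_2^j
\qquad\text{and}\qquad
\bigoplus_m\mathfrak g_m\otimes_\O b^{-\lfloor j/n\rfloor}C\,s_1^is_2^j .
\]
They coincide if and only if $\lfloor i/n\rfloor=\lfloor j/n\rfloor$ whenever $\mathfrak g_m\ne0$. This condition does not depend on $(C,b)$. It holds for $(V,t)$ by assumption, so it holds for $(F[[u]],u)$.

Two parahoric models over $F[[u]]$ with the same Lie algebra are equal. Indeed, their facets lie in a common apartment, and the Lie algebra determines which affine roots are non-negative on the facet. Therefore the isomorphism $\rho_1[u]\simeq\rho_2[u]$ extends over $F[[u]]$. By $(**)$, it extends to an isomorphism $\Gg_\delta\simeq\Gg_{\delta'}$. \qed

\end{document}
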